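\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fr}{\mathsf F}
\newcommand{\dd}{\mathrm d}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing of determinants with Jacobi symbols]{On the non-vanishing of some determinants with Jacobi symbol entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Determinants, Jacobi symbols, character sums, densities of primes}

\begin{abstract}
Let $[c,d]_n$ be the determinant of the Jacobi symbols $\leg{i^2+cij+dj^2}n$, $0\le i,j\le n-1$, where $cd(c^2-4d)\ne0$. For seven values of $c^2/d$, Krachun, Petrov, Sun and Vsemirnov showed that $[c,d]_p=0$ for half of all primes $p$. We study the converse problem. We prove that $[c,d]_p\ne0$ for a positive proportion of the primes whenever $c^2/d\ne2,3$. Under the generalized Riemann hypothesis for symmetric power $L$-functions, we determine for every pair $(c,d)$ the primes with $[c,d]_p=0$, up to a set of density zero. Their density is $1/2$ for the seven known ratios, $1/4$ for $28$ other ratios, $1/8$ for one more, and $0$ otherwise. The vanishing statements, and the converse for matrices of bounded corank, are unconditional.
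\end{abstract}
\maketitle

\section{Introduction}

Let $c,d\in\Z$ and let $n>1$ be odd. Z.-W. Sun \cite{S19} considered the determinants
$$(c,d)_n=\det\left[\leg{i^2+cij+dj^2}n\right]_{1\le i,j\le n-1}$$
and
$$[c,d]_n=\det N_n,\qquad N_n=\left[\leg{i^2+cij+dj^2}n\right]_{0\le i,j\le n-1},$$
whose entries are Jacobi symbols.

Krachun, Petrov, Sun and Vsemirnov \cite[Theorem 1.1]{KPSV} proved that both vanish when $D$ is not a quadratic residue modulo $n$, in the following cases:
\begin{gather*}
D=-1:\ (3,2),\ (6,1);\qquad D=-2:\ (4,2),\ (8,8);\\
D=-3:\ (3,3),\ (6,-3);\qquad D=-7:\ (21,112),\ (42,-7).
\end{gather*}
They also treated $(10,9)$ and $(5,5)$ for a quarter of the primes, and reported a similar result of M. Stoll for $(8,18)$. H.-L. Wu \cite{Wu} used Elkies' theorem to show that $[c,d]_p=0$ for infinitely many primes $p$ if $d(c^2-4d)\ne0$. Li and Yan \cite{LY}, building on congruences of Z.-H. Sun, obtained kernel vectors from elliptic curves with complex multiplication (CM). They treated $(2,2)$ in this way, and pointed out that the method gives further families.

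These results give sufficient conditions for vanishing, and for that one zero eigenvalue is enough. In the opposite direction all the eigenvalues must be controlled at once. We know of no earlier result of this kind for infinitely many primes when $c^2\ne4d$.

If $cd=0$ then $N_n$ has a zero row or two equal columns, and the case $c^2=4d$ is treated in \cite{Wu}. So we always assume
$$cd\Delta\ne0,\quad\text{where }\Delta=c^2-4d,\quad\text{and we put}\quad J=\frac{4d}{4d-c^2}.$$

\begin{theorem}\label{T1}
{\rm(i)} Let $p\equiv1\pmod4$ be a prime with $p\nmid d\Delta$. Suppose that $x^2+cx+d$ has two roots in $\F_p$ whose ratio has odd order $e$. Then $(c,d)_p$ and $[c,d]_p$ are nonzero, and the exact power of $2$ dividing $(c,d)_p$ is $2^{(p-1)/e}$.

{\rm(ii)} If $c^2/d\ne2,3$, then $(c,d)_p[c,d]_p\ne0$ for all $p$ in a set of primes of positive density.
\end{theorem}

For example, $(1,1)_p\ne0$ for every prime $p\equiv1\pmod{12}$.

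To describe where the determinants do vanish we need a table of $36$ values of $J$. Each value is followed by an integer $D$ in brackets.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l}
m&J\ [D]\\\hline
2&-8\,[-1],\ \ -\frac18\,[-1],\ \ -1\,[-2],\ \ 4\,[-3],\ \ \frac14\,[-3],\ \ 64\,[-7],\ \ \frac1{64}\,[-7]\\\hline
3&\frac2{27}\,[-2],\ \ 2\,[-6],\ \ \frac{16}{27}\,[-11],\ \ -\frac14\,[-15],\ \ \frac{125}4\,[-15],\\
&-16\,[-51],\ \ -1024\,[-123],\ \ -250000\,[-267]\\\hline
4&7^4\,[-2],\ \ -\frac9{16}\,[-3],\ \ -4\,[-5],\ \ 9\,[-6],\ \ \frac{81}{256}\,[-7],\ \ -\frac{3969}{256}\,[-7],\\
&81\,[-10],\ \ -324\,[-13],\ \ 99^2\,[-22],\ \ -882^2\,[-37],\ \ 99^4\,[-58]\\\hline
6&(\frac{11}2)^3\,[-1],\ \ (\frac53)^3\,[-2],\ \ -(\frac54)^3\,[-7],\ \ (\frac{85}4)^3\,[-7],\ \ -(\frac83)^3\,[-11],\\
&-8^3\,[-19],\ \ -80^3\,[-43],\ \ -440^3\,[-67],\ \ -53360^3\,[-163]\\\hline
10&243\,[2]
\end{array}$$
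If $J$ occurs in row $m$ with the label $D$, we call an odd prime $p$ \emph{special} when $p\equiv1\pmod m$ and $\leg Dp=-1$. If $J$ is not in the table, no prime is special.

\begin{theorem}\label{T2}
If $n$ has a special prime factor, then $(c,d)_n=[c,d]_n=0$.
\end{theorem}

The first row consists of the pairs in \cite[Theorem 1.1]{KPSV}. The rows $m=3,4,6$ come from CM elliptic curves, as in the work of Stoll and of Li and Yan. Their entries are familiar from Ramanujan-type series for $1/\pi$ (see \cite{CG}). The last row comes from a simple abelian surface, and gives $[44,486]_p=0$ for $p\equiv11,21\pmod{40}$.

Our main result is a converse of Theorem \ref{T2}. By GRH we mean the standard analytic conjectures, including the Riemann hypothesis, for the symmetric power $L$-functions specified in Section 5.

\begin{theorem}\label{T3}
{\rm(i)} For each $R\ge1$, the non-special primes $p$ with $1\le\dim\ker N_p\le R$ have density zero.

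{\rm(ii)} Assume GRH. Then the non-special primes $p$ with $[c,d]_p=0$ have density zero. Thus the primes with $[c,d]_p=0$ have density $1/(2\varphi(m))$ if $J$ occurs in row $m$, and density zero if $J$ is not in the table.
\end{theorem}

This also covers $(c,d)_p$: for $p\nmid2d\Delta$ it vanishes exactly when $\leg dp=-1$ or $[c,d]_p=0$ (see Lemma \ref{L21}). Since density $1/2$ occurs only for $m=2$, we get the following.

\begin{corollary}\label{C1}
Assume GRH, and let $D\ne1$ be a squarefree integer. Then $[c,d]_p=0$ for all large primes $p$ with $\leg Dp=-1$ if and only if $J\,[D]$ is an entry of the first row.
\end{corollary}

We have not been able to remove GRH from these statements. Without it we can show that the possible exceptions are very sparse.

\begin{theorem}\label{T4}
Fix an integer $D<0$ and let $H\ge2$. Consider the pairs with $|c|,|d|\le H$ such that $[c,d]_p=0$ for every odd prime $p$ with $\leg Dp=-1$. They give only $O_D((\log H)^3)$ values of $c^2/d$.
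\end{theorem}

Sections 2, 3 and 4 contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}(i). Theorems \ref{T3}(ii) and \ref{T4} are proved in Section 5.

\section{Proof of Theorem \ref{T1}}

Put $f(X)=1+cX+dX^2$. For an odd prime power $q$, let $\psi$ be the quadratic character of $\F_q$. For a character $\chi$ of $\F_q^*$, we set $\chi(0)=0$ and
$$\lambda(\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(f(x)).$$
The sums attached to characters of the same order are Galois conjugate. For $m\ge2$, let $Z_m$ be the set of primes $p\equiv1\pmod m$, $p\nmid2d\Delta$, such that $\lambda(\chi)=0$ for the characters of $\F_p^*$ of order $m$.

\begin{lemma}[cf. \cite{KPSV,Wu}]\label{L21}
Let $p$ be an odd prime. For $\chi\ne1$, the vector $(\chi(j))_j$ is an eigenvector of $N_p$ with eigenvalue $\lambda(\chi)$. Also $(c,d)_p=\prod_\chi\lambda(\chi)$. If $p\nmid d\Delta$, then
$$\lambda(1)=-1-\psi(d)\quad\text{and}\quad\dim\ker N_p=\sum_{m:\ p\in Z_m}\varphi(m).$$
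\end{lemma}

\begin{proof}
For $i\ne0$, putting $j=ix$ gives $\sum_j\psi(i^2+cij+dj^2)\chi(j)=\lambda(\chi)\chi(i)$. For $i=0$ the sum is $\psi(d)\sum_j\chi(j)$. This proves the first two assertions. The value of $\lambda(1)$ follows from $\sum_{x\in\F_p}\psi(f(x))=-\psi(d)$. Finally, the trivial character and the indicator of $0$ span an invariant plane, on which $N_p$ has determinant $-(p-1)\psi(d)\ne0$.
\end{proof}

\begin{lemma}\label{L22}
Suppose that $f(X)=(1-\alpha X)(1-\alpha uX)$ over $\F_q$, with $\alpha u\ne0$ and $u\ne1$. Let $\chi\ne1$ and $\varepsilon=\chi(u)^{-1}$. Then, in the ring of algebraic integers,
\begin{align*}
\chi(\alpha)\lambda(\chi)&\equiv1+\varepsilon\pmod2,\\
\chi(\alpha)\lambda(\chi)&\equiv1+\varepsilon\psi(-u)\pmod4\quad\text{if }\varepsilon=\pm1.
\end{align*}
\end{lemma}

\begin{proof}
We have $\chi(\alpha)\lambda(\chi)=\sum_{x\ne1,1/u}\chi(x)\psi(1-x)\psi(1-ux)$. Put $S=\sum_x\chi(x)\psi(1-x)$. Since $ab\equiv a+b-1\pmod4$ for $a,b=\pm1$, modulo $4$ we get
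\begin{align*}
\chi(\alpha)\lambda(\chi)&\equiv\big(S-\varepsilon\psi(1-1/u)\big)+\big(\varepsilon S-\psi(1-u)\big)+1+\varepsilon\\
&=(1+\varepsilon)(1+S)-\psi(1-u)\big(1+\varepsilon\psi(-u)\big).
\end{align*}
Both congruences follow, because $S\equiv\sum_{x\ne1}\chi(x)=-1\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Here $u$ has odd order $e$, so $\psi(-u)=1$ and $\psi(d)=\psi(\alpha^2u)=1$. Extend the $2$-adic valuation to $\overline\Q$. If $\chi(u)\ne1$, then $\varepsilon$ is a nontrivial root of unity of odd order. Hence $1+\varepsilon$ is a unit and $\lambda(\chi)$ has valuation $0$. If $\chi(u)=1$, then $\lambda(\chi)$ has valuation $1$, by Lemma \ref{L22} or because $\lambda(1)=-2$. There are $(p-1)/e$ characters with $\chi(u)=1$. Now apply Lemma \ref{L21}.

(ii) Let $u\in\overline\Q$ be the ratio of the roots of $x^2+cx+d$. Then $u+u^{-1}=c^2/d-2$, and the roots lie in $F=\Q(u)$. If $c^2=d$, then $u$ has order $3$ and (i) applies to all large $p\equiv1\pmod{12}$. Otherwise $u$ is not a root of unity, and we follow Hasse's method \cite{Ha}.

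Put $F_r=F(e^{2\pi i/2^r})$ and $F_\infty=\bigcup F_r$. If $u$ is a $2^j$-th power in $F_\infty$, then $X^{2^j}-u$ has abelian Galois group over $F$. By \cite[Theorem 2]{Sc}, $u^4$ is then a $2^j$-th power in $F$. So there is a largest such $j$, and we write $u=w^{2^j}$ with $w\in F_\infty$. Choose $r\ge j+2$ with $w\in F_r\ne F_{r+1}$.

The field $F_r(u^{1/2^r})$ is Galois over $\Q$ and cyclic over $F_r$. Its only quadratic subextension is $F_r(\sqrt w)\not\subset F_\infty$, so it does not contain $F_{r+1}$. By Chebotarev's theorem, the primes $p\not\equiv1\pmod{2^{r+1}}$ which split completely in it have positive density. For large such $p$ we have $2^r\,\|\,p-1$, and $u$ is a $2^r$-th power in $\F_p$. Thus $u$ has odd order and (i) applies.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Fix $m\ge2$. Let $C$ be the smooth projective curve $y^2=f(x^m)$, of genus $m-1$, and let $\zeta$ be its automorphism $x\mapsto e^{2\pi i/m}x$. The forms
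$$\omega_a=\frac{x^a}y\frac{\dd x}x\qquad(0<a<m)$$
are a basis of its holomorphic differentials. From now on an \emph{index} is an integer $a$ with $0<a<m$ and $\gcd(a,m)=1$.

Let $A/\Q$ be the largest quotient of the Jacobian on which $\zeta$ satisfies the $m$-th cyclotomic equation. It has dimension $\varphi(m)$, and its differentials are spanned by the $\omega_a$ with $a$ an index. We identify $\Q[\zeta]\subset\operatorname{End}^0(A_{\overline\Q})$ with $K=\Q(e^{2\pi i/m})$.

Let $M$ be the commutant of $K$ in $\operatorname{End}^0(A_{\overline\Q})$. As $H^1(A(\mathbb C),\Q)$ has dimension $2$ over $K$, the algebra $M$ is a semisimple subalgebra of $\mathrm{Mat}_2(K)$. It is proper, since it preserves the line spanned by $\omega_1$. Hence either $M=K$, or $M=K\oplus K\eta$ with $\eta^2\in K^*$. We call $(m,J)$ \emph{dihedral} if $M$ is a quadratic field extension of $K$. This depends only on $m$ and $J$, because over $\overline\Q$ we may rescale $x$ so that
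\begin{equation}\label{31}
f(X)=1+2tX+X^2,\qquad 1-t^2=1/J.
\end{equation}

Let $\rho$ be the two-dimensional representation of $G_K=\operatorname{Gal}(\overline\Q/K)$ on an eigenspace of $\zeta$ in $H^1(A_{\overline\Q},\overline\Q_\ell)$. Let $\mathfrak p\nmid2md\Delta\ell$ be a prime of $K$. The Lefschetz trace formula gives
\begin{equation}\label{32}
\operatorname{tr}\rho(\mathrm{Frob}_{\mathfrak p})=-\lambda(\chi)
\end{equation}
for a character $\chi$ of order $m$ of the residue field.

\begin{lemma}\label{L31}
If $(m,J)$ is not dihedral, then $Z_m$ has density zero. If it is dihedral and $M\cong K(\sqrt D)$ with $D\in\Z$, then $Z_m$ contains all primes $p\equiv1\pmod m$ with $p\nmid2d\Delta$ and $\leg Dp=-1$, and the rest of $Z_m$ has density zero.
\end{lemma}

\begin{proof}
Suppose that $M\ne K$. An element $\sigma\in G_K$ sends $\eta$ to $\pm\eta$. Since $\eta$ multiplies the rational form $\omega_1$ by a square root of the number $\eta^2\in K$, the sign is the one by which $\sigma$ acts on this square root. If the sign is $-1$, then $\rho(\sigma)$ anticommutes with $\eta$ and has trace zero. This happens only in the dihedral case, where by \eqref{32} it gives the stated primes.

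Let $G$ be the Zariski closure of $\rho(G_K)$ and $G^0$ its identity component. By Faltings' theorem \cite{Fa}, $G^0$ acts semisimply with commutant $M\otimes_K\overline\Q_\ell$. So its linear span is the full matrix algebra if $M=K$, and is the span of $1$ and $\eta$ otherwise. If $M=K$, or if $g\in G$ commutes with $\eta$, then $g^{-1}$ lies in this span. Hence the trace is not identically zero on $gG^0$. The elements of $\rho(G_K)$ of trace zero in these components form a closed set of Haar measure zero. By Chebotarev's theorem (see \cite{Se}), the corresponding primes have density zero.
\end{proof}

\begin{lemma}\label{L32}
For $m=2,3,4,6$, the pair $(m,J)$ is dihedral exactly when $J$ occurs in row $m$ of the table. The pair $(10,243)$ is also dihedral. In all these cases $M\cong K(\sqrt D)$.
\end{lemma}

\begin{proof}
With the normalization \eqref{31}, $C$ maps onto the following curves (cf. \cite{TTV}).
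$$\begin{array}{c|c|c|l}
m&w&Y/y&\\\hline
2&x^2+x^{-2}&x-x^{-3}&Y^2=(w^2-4)(w+2t)\\
3&x+x^{-1}&x^{-1}+x^{-2}&Y^2=(w+2)(w^3-3w+2t)\\
4&x+x^{-1}&x^{-2}&Y^2=w^4-4w^2+2+2t\\
6&x^2+x^{-2}&x^{-3}&Y^2=w^3-3w+2t\\
10&x^2+x^{-2}&x^{-5}&Y^2=w^5-5w^3+5w+2t
\end{array}$$
Let $B$ be the Jacobian of this curve. For $m=2$ it is isogenous to $A$. For $m>2$ its differentials pull back to the span of the $\omega_a-\omega_{m-a}$, with $a$ an index. These forms and their translates by $\zeta$ span the differentials of $A$, so $A$ is isogenous to $B^2$ over $\overline\Q$.

Let $m\le6$ and $k=\operatorname{End}^0(B)$. Then $M=K\otimes k$. (For $m>2$, note that $K$ is not central in $\mathrm{Mat}_2(k)$, as $\zeta$ is not scalar on the differentials.) So $(m,J)$ is dihedral exactly when $B$ has CM by a field $k\ne K$.

For $m=6$ we have $j(B)=1728J$. For $m=2,3,4$, the substitutions $w=4X-2$, $w=1/X-2$ and $w^2=X$ show that $B$ is isogenous to
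$$Y^2=X(X-1)(X-z),\quad Y^2=(1-3X)^2-4zX^3,\quad Y^2=X(X^2-4X+4z)$$
respectively, where $z=(1\pm t)/2$. These are the standard families over $X_0(N)$ for $N=4,3,2$, and $J=1/(4z(1-z))$. Thus for $m=6,4,3,2$ the number $J$ is the value of the modular function denoted by $J_N$ in \cite{CG}, with $N=1,2,3,4$.

The rational values of $J_N$ at CM points $\tau$ are known from the list of orders of class number at most two. Apart from $0$ and $1$, they are the $44$ values tabulated in \cite[Section 3]{CG}. Removing the nine with $\Q(\tau)=K$ leaves our first four rows, with $\Q(\tau)=\Q(\sqrt D)$.

For $(m,J)=(10,243)$, the substitution $w=\pm\sqrt{2/3}\,X$ turns the curve into
$$Y^2=4X^5-30X^3+45X-22.$$
By van Wamelen \cite{W1,W2} (see also \cite{BS}), its Jacobian is simple and has CM by $k=\Q\big(\sqrt{-5+\sqrt5}\big)$. So $k$ is the centre of $\operatorname{End}^0(A_{\overline\Q})$, and $M$ contains a quotient of $K\otimes k\cong K(\sqrt2)\times K(\sqrt2)$. Comparing dimensions gives $M\cong K(\sqrt2)$.
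\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $p\mid n$ be special and let $\chi$ be a character of $\F_p^*$ of order $m$. The table shows that $J$ is a $p$-adic unit. So either $p\nmid d\Delta$, or $p$ divides both $c$ and $d$. In the first case $\lambda(\chi)=0$ by Lemmas \ref{L31} and \ref{L32}. In the second case $f\equiv1$, and again $\lambda(\chi)=0$.

We finish as in \cite{KPSV}. If $n$ is squarefree, Lemma \ref{L21} and the Chinese Remainder Theorem show that $N_n$ kills the vector $(\chi(j\bmod p))_j$. Its coordinate at $j=0$ is zero, so both determinants vanish. If $q^2\mid n$ for a prime $q$, the rows $1$ and $1+n/q$ coincide.
\end{proof}

\section{Proof of Theorem \ref{T3}(i)}

We must show that the remaining orders $m$ contribute nothing new.

\begin{theorem}\label{T41}
If $m=5$ or $m\ge7$, and $(m,J)$ is dihedral, then $(m,J)=(10,243)$.
\end{theorem}

Until this is proved we assume its hypotheses. Then $A$ has CM by the field $M$, so it has potentially good reduction everywhere.

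Let $p\nmid2m$ be a prime, and let $v$ be the valuation of $\overline\Q_p\supset\overline\Q$ with $v(p)=1$. We may rescale $x$ over $\overline\Q_p$, which changes $c$ and $d$ but not $J$. If $v(J)<0$, then $C$ has a model with special fibre $y^2=(1+x^m)^2$. Its Jacobian then has toric reduction, which is impossible. Three cases remain.
\begin{itemize}
\item[(a)] $v(J)=v(J-1)=0$. We take $c,d,\Delta\in\Z_p^*$ and $E=\Q_p$.
\item[(b)] $r=v(J-1)>0$. We take $c=p^{r/2}$, $d\in\Z_p^*$ and $E=\Q_p(c)$.
\item[(c)] $r=v(J)>0$. We take $f=(1-X)(1-uX)$ with $u\in p^r\Z_p^*$, so that $J=-4u/(1-u)^2$, and $E=\Q_p(p^{1/(2m)})$.
\end{itemize}
In each case $E$ has residue field $\F_p$ and $C$ is semistable over $E$; for (c) see the proof of Lemma \ref{L44}. Hence $A$ has good reduction $A_0$ over $E$. By \cite{BO},
$$V:=H^1_{\rm dR}(A/\overline\Q_p)=H^1_{\rm cris}(A_0/\Z_p)\otimes\overline\Q_p,$$
compatibly with endomorphisms. Fields of definition of subspaces of $V$ will refer to the right-hand side.

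Write $V=\bigoplus V_a$, where $V_a$ is the eigenplane of $\zeta$ containing $\omega_a$. The field $M$ has exactly two eigenlines in $V_a$: the line $L_a$ spanned by $\omega_a$, and another line $L_a'$. The unordered pair $\{L_a,L_a'\}$ is defined over the maximal unramified extension $\Q_p^{\rm nr}$, because $\eta$ is. Put
$$k(a)=\lfloor pa/m\rfloor,\qquad a^*=pa-mk(a).$$
The Frobenius endomorphism of $A_0$ gives a linear map $\Fr$ with $\Fr V_a=V_{a^*}$. It normalizes $M$, since $M$ is Galois stable. Therefore
$$\{\Fr L_a,\Fr L_a'\}=\{L_{a^*},L_{a^*}'\}.$$
We say that $p$ \emph{switches at} $a$ if $\Fr L_a=L'_{a^*}$.

Let $h_k$ be the coefficient of $X^k$ in $f(X)^{(p-1)/2}$ modulo $p$. If $d$ is a unit, then $h_{p-1-k}=d^{(p-1)/2-k}h_k$.

\begin{lemma}\label{L41}
In case {\rm(a)}, $p$ switches at $a$ if and only if $h_{k(a)}=0$. If $p<m$, then no index has $k(a)=1$. If $5\le p<m$, then $p$ switches at every index with $k(a)=2$.
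\end{lemma}

\begin{proof}
Let $H_a\subset V_a$ be the lattice given by $H^1_{\rm dR}(C/\Z_p)$, with a basis whose first vector is $\omega_a$. Frobenius is divisible by $p$ on holomorphic forms, and its determinant on $H^1_{\rm dR}(C/\Z_p)$ is $p^{m-1}$. So $\Fr:H_a\to H_{a^*}$ has a matrix $U\operatorname{diag}(p,1)$ with $U\in\mathrm{GL}_2(\Z_p)$.

Both $L_a$ and $L_a'$ are defined over $\Q_p^{\rm nr}$. Let $n_a\ge0$ be the valuation of the determinant of two primitive vectors spanning them. The shape of the matrix gives $n_{a^*}=\max(n_a-1,0)$. Since $a\mapsto a^*$ is a permutation, all the $n_a$ vanish.

Consequently $p$ switches at $a$ exactly when $\Fr$ induces the zero map $H_a/\Z_p\omega_a\to H_{a^*}/\Z_p\omega_{a^*}$ modulo $p$. Put $k=k(a)$ and $b=m-a^*=m(k+1)-pa$. By Serre duality, the condition says that the Cartier operator kills
$$\omega_b=y^{-p}x^bf(x^m)^{(p-1)/2}\,\dd x/x.$$
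This means $h_{p-1-k}=0$, and the first assertion follows.

If $p$ does not switch at $a$, then the cup product $\langle p^{-1}\Fr\omega_a,\omega_b\rangle$ is zero. We compute it modulo $p$. Away from the points $y=0$, lift Frobenius by $x\mapsto x^p$. Near these points, lift it by $y\mapsto y^p$. The second lift sends $X=x^m$ to $X^p(1+pg)$, where
$$f(X^p(1+pg))=f(X)^p.$$
Modulo $p$, the function $g$ is rational in $X$ and regular at the roots of $f$. Differentiating the last equation shows that $\dd g+\dd X/X$ vanishes to order at least $p-1$ at these roots.

The image of $p^{-1}\Fr\omega_a$ in $H^1(C_{\F_p},\mathcal O)$ is given by the difference of the two lifts (cf. \cite[Section 2]{DI}). It is the \v Cech cocycle $\pm(x^a/y)^pg/m$. So the cup product is congruent to $\pm2R_k/m$, where
$$R_k=\sum_{f(\xi)=0}\operatorname{Res}_{X=\xi}\ gX^kf^{-(p+1)/2}\,\dd X.$$
The form $\dd(gX^kf^{-(p-1)/2})$ has no residues. Hence
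$$kR_{k-1}+\left(k+\tfrac12\right)cR_k+(k+1)dR_{k+1}=\sum_{f(\xi)=0}\operatorname{Res}_{X=\xi}X^{k-1}f^{-(p-1)/2}\,\dd X.$$
For $k=0$ and $k=1$, the residue theorem turns this into
$$\tfrac12cR_0+dR_1=-1,\qquad R_0+\tfrac32cR_1+2dR_2=0.$$

Let $p<m$. Then $k(1)=0$ and $h_0=1$, so $p$ does not switch at $1$, and $R_0=0$. Thus $R_1\ne0$, and $R_2\ne0$ if $p\ge5$. So $p$ switches wherever $k(a)=1$, and wherever $k(a)=2$ if $p\ge5$. As $h_1=-c/2\ne0$, the value $k(a)=1$ cannot occur.
\end{proof}

\begin{remark}
The idea of obstructing CM Jacobians by a computation of Frobenius modulo $p^2$ goes back to Dwork and Ogus \cite{DO}.
\end{remark}

In cases (b) and (c), the components of the special fibre come from curves $y^2=\alpha+\beta x^N$ with $\alpha,\beta\in\Z_p^*$ and $p\nmid N$. On such a curve let $\theta_i$ be the class of $x^i\,\dd x/(xy)$. The exact form $\dd(x^iy)$ gives
\begin{equation}\label{41}
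\alpha i\,\theta_i+\beta(i+N/2)\,\theta_{i+N}=0.
\end{equation}
Let $0<i<N$ and $i\ne N/2$. Taking residues at infinity shows that $(2i-N)\langle\theta_i,\theta_{N-i}\rangle$ is a unit. So the $i$-th eigenspace of the integral cohomology has the \emph{holomorphic generator} $\theta_i$ if $i<N/2$, and the \emph{non-holomorphic generator} $(2i-N)\theta_i$ if $i>N/2$. Frobenius sends the $i$-th generator to a multiple of the generator numbered $pi\bmod N$. The multiplier has valuation $1$ if $i<N/2$, and valuation $0$ otherwise.

Each $V_a$ will have a basis made of one generator of each kind. We find coordinates in it by restricting forms to the Monsky--Washnitzer cohomology of the components, which respects Frobenius (see \cite{CI}). The \emph{slope} of a line in $V_a$ is its non-holomorphic coordinate divided by its holomorphic coordinate. Let $\nu_a$ be the valuation of the slope of $L_a$.

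We say that $a$ has \emph{type I} if $\Fr:V_a\to V_{a^*}$ preserves the kinds of the generators, and \emph{type II} otherwise. In type I, $\Fr$ changes the valuation $\nu$ of a slope to $\nu-1$. In type II it changes it to $1-\nu$.

\begin{lemma}\label{L42}
Suppose that $0<\nu_b\le\infty$ for every index $b$. If $a$ has type I and $\nu_a<\infty$, then $\nu_{a^*}=\nu_a-1$. If in addition $L_a$ is defined over $\Q_p^{\rm nr}$, then $p$ does not switch at $a$.
\end{lemma}

\begin{proof}
If $L_a$ is not defined over $\Q_p^{\rm nr}$, then $L_a'$ is its conjugate. Both slopes have valuation $\nu_a$, and the claim follows.

Otherwise all the lines $L_b,L_b'$ with $b$ in the orbit of $a$ are defined over $\Q_p^{\rm nr}$, so $\nu_b\ge1$. The orbit contains an index $b$ of type II, as otherwise the lines $\Fr^jL_a$ would all be distinct. The slope of $\Fr L_b$ has valuation at most $0$, so this line is $L'_{b^*}$. Through the steps of type I which follow, the valuation stays at most $0$, so the line remains of the form $L'$. Hence $p$ switches at no index of type I in the orbit.
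\end{proof}

\begin{lemma}\label{L43}
In case {\rm(b)} with $p<m$, we have $p=3$, no index has $k(a)=1$, and $p$ switches nowhere.
\end{lemma}

\begin{proof}
The special fibre is $y^2=1+dx^{2m}$. The generators in $V_a$ are $\theta_a$ and $2a\theta_{a+m}$, and $a$ has type I exactly when $k(a)$ is even.

Put $s=a/m$, and let $I(\sigma,\tau)$ be the class of $X^\sigma(1+dX^2)^{-\tau}\dd x/x$. The binomial series gives
$$\omega_a=\sum_{j\ge0}T_j,\qquad T_j=\binom{-1/2}jc^jI\left(s+j,\tfrac12+j\right).$$
Differentiating $X^\sigma(1+dX^2)^{-\tau}$, we find
$$2d\tau I(\sigma+2,\tau+1)=\sigma I(\sigma,\tau),\qquad2\tau I(\sigma,\tau+1)=(2\tau-\sigma)I(\sigma,\tau).$$
Therefore
$$T_0=\theta_a,\qquad T_1=\frac c{4m}\cdot2a\theta_{a+m},\qquad T_{j+2}=\frac{c^2(s+j)(1-s+j)}{4d(j+1)(j+2)}T_j.$$
Recall that $v(c^2)\ge1$ and $v(j!)\le(j-1)/(p-1)$ for $j\ge1$. For $i\ge1$ we get $v(T_{2i}/T_0)>0$ and $v(T_{2i+1}/T_1)\ge0$. The last inequality is strict if $p\ge5$ or $v(s+1)>0$. Thus $\nu_a\ge v(c)$ for all $a$, with equality if $p\ge5$ or $p\mid a+m$. By Lemma \ref{L42}, equality forces $k(a)$ to be odd.

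Since $k(1)=0$, we must have $p=3$. If $k(a)=1$, then $a^*=3a-m\equiv-m\pmod3$, so $k(a^*)=1$ too. This cannot continue forever, because $m-2a^*=3(m-2a)\ne0$. Hence every index has type I. Lemma \ref{L42} now forces $\nu_a=\infty$ for all $a$, and so $\Fr L_a=L_{a^*}$.
\end{proof}

\begin{lemma}\label{L44}
In case {\rm(c)}, if $a$ and $a^*$ lie on the same side of $m/2$, then
\begin{equation}\label{42}
\frac r{2m}\big(|m-2a|-|m-2a^*|\big)=1+v(m-2a)-v(m-2a^*).
\end{equation}
In particular, no index has $k(a)=(p-1)/2$.
\end{lemma}

\begin{proof}
Write $u=p^ru_0$. The substitution $x=p^{-r/m}/x_1$, $y=p^{-r/2}y_1/x_1^m$ turns $C$ into $y_1^2=(u_0-x_1^m)(1-p^rx_1^m)$. The two charts show that the stable reduction consists of the reductions of
$$\Gamma:\ y^2=1-x^m\qquad\text{and}\qquad\Gamma':\ y_1^2=u_0-x_1^m,$$
meeting in $\gcd(m,2)$ points. So $A_0$ is isogenous to a product of two $K$-stable factors of dimension $\varphi(m)/2$. The plane $V_a$ is spanned by $\theta_a$ on $\Gamma$ and $\theta'_{m-a}$ on $\Gamma'$. An index $a$ has type I exactly when $a$ and $a^*$ lie on the same side of $m/2$.

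Expand $(1-ux^m)^{-1/2}$ and $(1-p^rx_1^m)^{-1/2}$, and use \eqref{41}. With $s=a/m$ and $(s)_j=s(s+1)\cdots(s+j-1)$, this gives
\begin{equation}\label{43}
\omega_a=G_s\theta_a-p^{r(1/2-s)}G_{1-s}\theta'_{m-a},\qquad G_s=\sum_{j\ge0}\frac{(\frac12)_j(s)_j}{j!\,(s+\frac12)_j}u^j\in\Q_p.
\end{equation}

Neither coordinate in \eqref{43} is zero. Otherwise $L_a=eV_a$, where $e$ is the projector onto the cohomology of one factor of $A_0$. Then $(1-e)\eta e$ vanishes on $V_a$. An endomorphism commuting with $K$ has the same rank on every $V_b$, so $(1-e)\eta e=0$. Thus the field $M$ of degree $2\varphi(m)$ acts on an abelian variety of dimension $\varphi(m)/2$, which is impossible.

The slope of $L_1$ is therefore finite and nonzero, of degree at most $2$ over $\Q_p^{\rm nr}$. Hence $r(1-2/m)\in\Z$, that is, $m\mid2r$.

The numbers $(\frac12)_j/j!$ and $(s)_j/j!$ lie in $\Z_p$. For $j\ge1$, partial fractions express $j!/(s+\frac12)_j$ as an integral combination of the numbers $1/(2a+m+2mi)$ with $0\le i<j$. Moreover
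$$2a+m+2mi<(2j+1)m\le3^{jm/2}\le p^{jr},$$
since $m\ge5$. So each term of $G_s$ with $j\ge1$ lies in $p\Z_p$, and $G_s$ is a unit. Consequently
$$\nu_a=\frac r{2m}|m-2a|-v(m-2a).$$
If $m$ is odd then $m\mid r$, and if $m$ is even then so is $m-2a$. In both cases $\nu_a\ge p^i/2-i>0$, where $i=v(m-2a)$. Now \eqref{42} follows from Lemma \ref{L42}.

If $k(a)=(p-1)/2$, then $m-2a^*=p(m-2a)$. The left side of \eqref{42} would be negative and the right side zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T41}]
The least value $e_0$ of $|m-2a|$ over the indices is $1$, $2$ or $4$, according as $m$ is odd, $4\mid m$ or $m\equiv2\pmod4$. The value $k(a)=(p-1)/2$ occurs when $pe_0<m$. So Lemmas \ref{L41}, \ref{L43} and \ref{L44} give a contradiction if some prime $p\nmid2m$ satisfies
\begin{equation}\label{44}
pe_0<m,\quad\text{and some index lies in }(m/p,2m/p).
\end{equation}

\emph{Case} 1. $3\nmid m$ and $m\ne10$.

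Here $3e_0<m$, so \eqref{44} holds with $p=3$.

\emph{Case} 2. $3\mid m$ and $m\ne12,18$.

Let $p\ge5$ be the least odd prime not dividing $m$. We use Ramanujan's form of Bertrand's postulate: $(y/2,y]$ contains two primes for every $y\ge11$. If $p\ge13$, taking $y=p-1$ gives $m>15p^2/4$. If $p=11$, then $m\ge105$.

So $m<11p/2$ only for $m=9,21,24,27$ (with $p=5$) and $m=15,30$ (with $p=7$). For these, \eqref{44} holds with the indices $2,5,5,7,4,7$ respectively.

In the other cases $m\ge11p/2$ and $m>p^2/3$. The interval $(m/p,2m/p)$ then contains two primes greater than $5$. They cannot both divide $m$, since $3(m/p)^2>m$. So \eqref{44} holds again.

\emph{Case} 3. $m=18$.

Take $p=5$. Lemma \ref{L43} excludes (b), and $k(5)=1$ excludes (a). In case (c), equation \eqref{42} with $a=1$ gives $r=9/2$, which is absurd.

\emph{Case} 4. $m=12$.

Take $p=5$. Since $k(5)=2$, only (a) is possible, and $p$ switches at $5$ but not at $1$. Thus $\Fr^2$ interchanges $L_1$ and $L_1'$, and has trace zero on $V_1$. By the trace formula, $\lambda(\chi)=0$ for a character $\chi$ of $\F_{25}^*$ of order $12$.

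On the other hand $h_2=c^2+2d=0$ in $\F_5$. So the ratio $u$ of the roots of $f$ satisfies $u+u^{-1}=1$, and has order $6$ in $\F_{25}^*$. Then $\chi(u)$ has order $3$, and Lemma \ref{L22} gives $\lambda(\chi)\ne0$.

\emph{Case} 5. $m=10$.

First take $p=7$. Lemma \ref{L43} excludes (b), and \eqref{42} fails for $a=3$, $a^*=1$. So we are in case (a). The indices $1,3,7,9$ have $k(a)=0,2,4,6$. By Lemma \ref{L41}, we have $h_2=h_4=0$, and $7$ switches at exactly two indices.

The eight eigenlines correspond to the embeddings $M\to\overline\Q$, and the $L_a$ to a set $\Phi$ of four embeddings which does not depend on $p$. The map $\Fr$ permutes the embeddings through an automorphism $g_p$ of $M$ with $g_p(\zeta)=\zeta^p$. The number of switches is $|\Phi g_p\setminus\Phi|$. As $g_3g_7$ fixes $K$, the set $\Phi g_3$ is either $\Phi g_7^{-1}$ or its complement. So $3$ also switches at two indices.

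Now take $p=3$, so that $k(a)\in\{0,2\}$. There are no switches in cases (a) and (b), so we are in case (c). Equation \eqref{42} with $a=1$ gives $r=5$, and \eqref{43} becomes
$$\omega_1=G_{1/10}\theta_1-9G_{9/10}\theta_9',\qquad\omega_3=G_{3/10}\theta_3-3G_{7/10}\theta_7'.$$
By Lemma \ref{L42}, $\Fr L_1=L_3$.

On $\Gamma$ write $\Fr\theta_1=\alpha\theta_3$ and $\Fr\theta_9=\beta\theta_7$. The constants $\alpha$ and $\beta$ do not depend on $J$. Write $u_0=w^5$ with $w\in\Z_3^*$. The classes $\theta_7'$ and $\theta_9'$ come from the quotient $Y^2=\xi(w^5-\xi^5)$ of $\Gamma'$, where $\xi=x_1^2$ and $Y=x_1y_1$. Scaling $\xi$ by $w$ and $Y$ by $w^3$ identifies it over $\Z_3$ with the same quotient of $\Gamma$. Under this identification $\theta_9'=w^2\theta_9$ and $\theta_7'=w\theta_7$, so $\Fr\theta_9'=w\beta\theta_7'$. The relation $\Fr L_1=L_3$ now reads
$$w\,\frac{G_{9/10}G_{3/10}}{G_{1/10}G_{7/10}}=\frac\alpha{3\beta}.$$
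By the proof of Lemma \ref{L44}, the left side has the form $w+3P(w)$, where $P$ is a fixed power series over $\Z_3$ whose coefficients tend to $0$. Such a map is injective on $\Z_3$. So at most one $J$ is possible, and by Lemma \ref{L32} it is $243$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(i)}]
By Theorem \ref{T41} and Lemmas \ref{L31} and \ref{L32}, the non-special primes in each $Z_m$ have density zero. If $1\le\dim\ker N_p\le R$ and $p\nmid2d\Delta$, then by Lemma \ref{L21} the prime $p$ lies in one of the finitely many $Z_m$ with $\varphi(m)\le R$.
\end{proof}

\section{Proofs of Theorems \ref{T3}(ii) and \ref{T4}}

We now need bounds for $Z_m$ which are uniform in $m$. As in Hooley's work on primitive roots \cite{Ho}, we treat separately the orders below, near and above $\sqrt p$. Let $\tau$ denote the divisor function. The first lemma is unconditional.

\begin{lemma}\label{L51}
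If $p\in Z_m$ and $p\nmid3c$, then $m\le8\tau(m)^2\sqrt p$.
\end{lemma}

\begin{proof}
We have $|\lambda(\chi)|^2=\sum_{y\ne0}\chi(y)T(y)$, where $T(y)=\sum_{x\ne0}\psi(f(x)f(xy))$. Clearly $T(1)\ge p-3$. For $y\ne1$, the polynomials $f(X)$ and $f(Xy)$ are squarefree and not proportional. So Weil's bound gives $|T(y)|\le4\sqrt p$. Also
$$\sum_{\operatorname{ord}\chi=m}\chi(y)=\sum_{e\mid m}\mu(m/e)\,e\,\mathbf 1_{y\in(\F_p^*)^e},$$
and the absolute values of these numbers add up to at most $\tau(m)(p-1)$. Summing $|\lambda(\chi)|^2=0$ over the characters of order $m$, we obtain
$$\varphi(m)(p-3)\le4\tau(m)(p-1)\sqrt p.$$
It remains to use $p\ge5$ and $m\le\varphi(m)\tau(m)$.
\end{proof}

For $k\ge0$, put $\rho_k=\operatorname{Sym}^{2k}\rho\otimes(\det\rho)^{-k}$, and let $r_k$ be the dimension of its space of $G_K$-invariants. Complete $L(s,\rho_k)$ with its usual conductor and gamma factors. Our hypothesis is the following; compare \cite{Mu,BFK}.

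\medskip
\noindent\textbf{GRH.} \emph{For all $m\ge2$ and $k\ge0$, the completed function is meromorphic of order one and satisfies the functional equation $s\leftrightarrow1-s$. Its only poles are at $0$ and $1$, of order $r_k$, and its zeros lie on $\operatorname{Re}s=1/2$.}
\medskip

In the next two proofs, implied constants depend only on $c$ and $d$.

\begin{lemma}\label{L52}
Assume GRH. For $10<m\le x$,
$$\sum_{p\le x,\ p\in Z_m}\log p\ll\frac x{\varphi(m)\log^2m}+\sqrt x\log^5x.$$
\end{lemma}

\begin{proof}
We use the method of V. K. Murty \cite{Mu}, keeping track of $m$. Put $n=\varphi(m)$.

We first bound the conductor. Let $\mathfrak q\mid2md\Delta$ be a prime of $K$, and take $\ell$ prime to $\mathfrak q$. Restrict $\rho$ to the inertia group at $\mathfrak q$, and let $G$ be the image of the semisimplification. This is a finite subgroup of $\mathrm{GL}_2$. By \cite[Exp. IX, 4.3]{SGA}, inertia has integral characteristic polynomials on $H^1(A)$. So the eigenvalues of the elements of $G$ are roots of unity of degree at most $2n$, and have order $O(n^2)$. Jordan's theorem then gives $|G|\ll n^4$.

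Let $b$ be the largest upper ramification break of $G$, with $b=0$ if $G$ is trivial. The different of the corresponding local extension has $\mathfrak q$-adic valuation
$$\int_{-1}^\infty(1-|G^t|^{-1})\,\dd t\le1+v_{\mathfrak q}(|G|).$$
Hence $1+b\le2+2v_{\mathfrak q}(|G|)$. The conductor exponent of $\rho_k$ at $\mathfrak q$ is at most $(2k+1)(1+b)$. Summing over $\mathfrak q$, the logarithm of the norm of the conductor is $O((k+1)n\log^2m)$.

The function $L(s,\rho_k)$ has degree $(2k+1)n$ over $\Q$. Its local roots have modulus at most $1$, and the shifts in its gamma factors are $O(k+1)$. The discriminant of $K$ is at most $m^n$ in absolute value. So for $k\le x$, the prime number theorem under GRH \cite[Theorem 5.15]{IK} gives
\begin{equation}\label{51}
\sum_{\mathfrak p}\sum_{|j|\le k}\beta_{\mathfrak p}^j\log N\mathfrak p=r_kx+O\big((k+1)n\sqrt x\log^3x\big).
\end{equation}
Here $\mathfrak p\nmid2md\Delta$ runs over the primes of $K$ of degree one and norm at most $x$. The number $\beta_{\mathfrak p}$, of modulus $1$, is the ratio of the eigenvalues of $\rho(\mathrm{Frob}_{\mathfrak p})$. The other prime powers have been absorbed in the error term.

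By Theorem \ref{T41}, $(m,J)$ is not dihedral. The proof of Lemma \ref{L31} leaves two possibilities. If $M=K$, the Zariski closure of $\rho(G_K)$ contains $\mathrm{SL}_2$, and $r_k=0$ for $k\ge1$. If $M\cong K\times K$, then $\rho$ is a sum of two characters whose ratio has infinite order, and $r_k=1$ for all $k$. In both cases $r_0=1$, $r_1\le1$, and $r_k=r_{k-1}$ for $k\ge2$.

Take $h=\lceil\log^2m\rceil$, and consider on the unit circle the Fej\'er kernel
$$W(\beta)=\frac1h\bigg|\sum_{j=0}^{h-1}(-\beta)^j\bigg|^2=1+\sum_{k=1}^{h-1}(-1)^k\Big(1-\frac kh\Big)(\beta^k+\beta^{-k}).$$
Differences of \eqref{51} give
$$\sum_{\mathfrak p}W(\beta_{\mathfrak p})\log N\mathfrak p\le2x+O(h^2n\sqrt x\log^3x).$$
If $p\in Z_m$, then all $n$ primes above $p$ have $\beta_{\mathfrak p}=-1$, by \eqref{32}. Since $W\ge0$ and $W(-1)=h$, the lemma follows on dividing by $hn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(ii)}]
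Put $y=\sqrt x/\log^6x$ and $z=8\sqrt x\log^6x$. Only $O(x/\log^2x)$ primes $p\le x$ have $\tau(p-1)>\log^3x$. Suppose that any other prime $p\le x$, $p\nmid3c$, lies in $Z_m$ with $m>y$. By Lemma \ref{L51}, $p-1$ then has a divisor in $(y,z]$. By Ford \cite[Theorems 1 and 6]{Fo}, the number of such primes is
$$\ll\frac x{\log x}\left(\frac{\log(z/y)}{\log y}\right)^{\delta}=o\left(\frac x{\log x}\right),$$
where $\delta>0$ is an absolute constant.

Fix $m_0>10$. Lemma \ref{L52} gives
$$\sum_{m_0<m\le y}\ \sum_{p\le x,\ p\in Z_m}\log p\ll\frac x{\log m_0}+\frac x{\log x}.$$
Hence $\bigcup_{m>m_0}Z_m$ has upper density $O(1/\log m_0)$. The non-special primes in $\bigcup_{m\le m_0}Z_m$ have density zero, by Section 4. Letting $m_0\to\infty$ and using Lemma \ref{L21}, we get the first assertion. The second follows from Theorem \ref{T2}, since $\sqrt D\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
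Let $H$ be large and put $Q=(\log H)^4$. By Heath-Brown \cite[Lemma 1]{HB}, there are a constant $\alpha\in(\frac14,\frac12)$ and a set $\mathcal P$ of $\gg_DQ/\log^2Q$ primes $p\le Q$ with the following properties. Each satisfies $p\equiv-1\pmod{16|D|}$, and $(p-1)/2$ has at most two prime factors, all at least $((p-1)/2)^\alpha$. Since $D<0$, these primes have $\leg Dp=-1$.

Let $p\in\mathcal P$, with $p\nmid cd\Delta$ and $[c,d]_p=0$. Then $p\in Z_m$ for one of at most seven values of $m$.

If $m=2$, then $y^2=xf(x)$ is supersingular modulo $p$. There are $O(\sqrt p\log p)$ supersingular invariants in $\F_p$, and each allows at most three values of $c^2/d$.

If $m>2$, put $k=(p-1)/m\ll p^{1-\alpha}$. Modulo a prime above $p$, a suitable $\lambda(\chi)$ is congruent to $\sum_{x\ne0}x^{-k}f(x)^{(p-1)/2}=-h_k$. Now $h_k/c^k$ is a polynomial in $d/c^2$ of degree at most $k$, with nonzero constant term $\binom{(p-1)/2}k$.

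In all cases $c^2/d$ lies in a set of at most $\nu\ll Q^{1-\alpha}$ residue classes, which depends only on $p$.

We conclude with Gallagher's larger sieve \cite{Ga}. Choose one of our pairs for each value of $c^2/d$. Let $S$ be their number, and let $S_p$ count those with $p\nmid cd\Delta$. Each pair is discarded for $O(\log H)$ primes, so $\sum_{p\in\mathcal P}S_p\ge S|\mathcal P|/2$. Two distinct ratios are congruent modulo only $O(\log H)$ primes. Counting congruent pairs of ratios with the Cauchy--Schwarz inequality, we get
$$\frac{S^2|\mathcal P|}{4\nu}\le\sum_{p\in\mathcal P}\frac{S_p^2}\nu\le S|\mathcal P|+O(S^2\log H).$$
As $\alpha>1/4$, we have $\log H=o(|\mathcal P|/\nu)$. Therefore $S\ll\nu\ll(\log H)^3$.
\end{proof}

\end{document}
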